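# Asymptotic Equivalence of General Gaussian Covariance Experiments and Gaussian Mean Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** One centered Gaussian vector in $\mathbb R^n$ is observed, and its covariance matrix $\theta$ ranges over a set of well-conditioned matrices. We bound the Le Cam distance to a Gaussian model with mean $\theta$ in terms of one number, the matrix variance of an ellipsoid describing the parameter set. No stationarity, independence or commutativity is assumed. For $K$-dimensional classes with a spectrally flat basis, asymptotic equivalence follows from $K^2\log^6n=o(n)$, where $K^{10}\log n=o(n)$ was needed before. It can fail for $K^2\asymp n$. Infinite-dimensional classes are covered down to the critical approximation order. If the matrices nearly commute, the experiment is asymptotically equivalent to observing $\log\theta$ in GOE noise. We apply the theory to stationary fields on irregular sets of lattice sites, and to vector-valued locally stationary series, for which a global white noise model is obtained at every Sobolev smoothness above one.

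## 1. Introduction

Let $X$ be a centered Gaussian vector in $\mathbb R^n$ with unknown covariance matrix $\theta$. This defines the experiment

$$\mathcal A_n:=\big(\mathbb R^n,\mathfrak B(\mathbb R^n),\{\mathcal N(0,\theta):\theta\in\Theta\}\big).$$

We assume that all eigenvalues of all $\theta\in\Theta$ lie in $[\rho,1/\rho]$ for a fixed $\rho\in(0,1)$. The paper has two aims.

(i) We determine, up to logarithmic factors in the worst case, how large an otherwise unstructured set $\Theta$ may be if $\mathcal A_n$ is to be asymptotically equivalent to a Gaussian mean model.

(ii) We give conditions under which that model can be taken to be a Gaussian shift with fixed white noise, and we identify its drift.

The deficiency of $\{P_\theta\}$ with respect to $\{Q_\theta\}$ is the infimum over Markov kernels $\mathsf K$ of $\sup_\theta\mathrm{TV}(\mathsf KP_\theta,Q_\theta)$. The distance $\Delta$ of Le Cam (1964) is the larger of the two deficiencies, and asymptotic equivalence means $\Delta\to0$. Optimal risks for losses in $[0,1]$ differ by at most $\Delta$.

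White noise approximations go back to Brown and Low (1996) for regression and to Nussbaum (1996) for density estimation. For covariance parameters, Grama and Nussbaum (1998) cover independent observations, Golubev, Nussbaum and Zhou (2010) stationary series, and Reiß (2011) volatility under noise. See also Bibinger et al. (2014) for covolatility matrices. These proofs rely on an explicit approximate diagonalization.

The closest work is Butucea, Meister and Rohde (2025), cited below as BMR, who proposed a theory for general $\Theta$. They suppose that $\Theta$ is close to the span of orthonormal matrices $M_1,\dots,M_K$ with $n\|M_k\|_{sp}^2$ bounded, and prove equivalence when $K^{10}\log n=o(n)$. For scalar locally stationary series, they deduce white noise equivalence at Sobolev smoothness $s>10$.

Section 2 treats general $\Theta$. Theorem 1 is a nonasymptotic bound for finite- and infinite-dimensional classes. Theorem 2 gives equivalence with the global Gaussian experiment of BMR when $K^2\log^6n=o(n)$, and Theorem 4 shows that the exponent $2$ is optimal. Theorem 3 shows that a map which stabilizes the Fisher information yields an equivalent Gaussian shift. For nearly commuting classes, the matrix logarithm is such a map. Section 3 contains the applications. In particular, Theorem 6 extends the white noise theorem of BMR to vector-valued series and to all $s>1$. The lemmata are proved in the Appendix.

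We use no central limit theorem for the upper bounds. The data are revealed along a Brownian bridge, so that each increment is conditionally a Gaussian shift. A data-dependent rotation then removes the randomness of its design. The process is that of Föllmer (1985), which Eldan, Mikulincer and Zhai (2020) used for high-dimensional limit theorems. The order in which we exchange two parts of the data follows Nussbaum (1996). We do not claim that the logarithmic factors are optimal, that our conditions are necessary for each individual class, or that the kernels are efficiently computable.

## 2. Gaussianization of General Covariance Experiments

Let $n\ge3$ and $\ell:=\log n$. The space $\mathbb S$ of symmetric $n\times n$-matrices carries the Frobenius inner product, and $\mathbb S_\rho$ consists of those with eigenvalues in $[\rho,1/\rho]$. Besides the Frobenius and spectral norms we use $\|H\|_4:=(\operatorname{tr}H^4)^{1/4}$. By Hölder's inequality, $\|HAH'\|_F\le\|A\|_{sp}\|H\|_4\|H'\|_4$ and $\|H\|_F\le n^{1/4}\|H\|_4$. Constants in $\lesssim$ depend only on $\rho$, unless further fixed parameters are named.

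### 2.1 The Parameter Set

Let $\varepsilon\ge n^{-1/2}$.

**Condition E($\varepsilon$).** There are $\theta_0\in\mathbb S$, an orthonormal basis $(M_k)$ of $\mathbb S$, an integer $K\ge0$ and numbers $s_k\ge0$, with $s_k^2\ge K$ for $k\le K$, such that

$$\sup_{\theta\in\Theta}\sum_{k>K}\frac{\langle\theta-\theta_0,M_k\rangle_F^2}{s_k^2}\le1,\qquad\Big\|\sum_ks_k^2M_k^2\Big\|_{sp}\le\varepsilon^2 .$$

Here $0/0=0$. If even $s_k^2\ge\varepsilon\sqrt n$ for $k\le K$, we speak of Condition E$^+(\varepsilon)$. Taking traces shows that $\sum_ks_k^2\le n\varepsilon^2$ and $K\le\varepsilon\sqrt n$.

Thus $K$ coordinates are unrestricted and the others lie in an ellipsoid. For example, suppose that $\theta-\theta_0=\sum_k\alpha_kM_k$, and that $n\|M_k\|_{sp}^2\lesssim1$ for the matrices involved.

- If only $K$ matrices are involved, E$^+(\varepsilon)$ holds with $\varepsilon\asymp K/\sqrt n$.
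- If $\sum_kk^{2a}\alpha_k^2\lesssim n$ with $a>1/2$, take $K\asymp n^{1/(2a+1)}$ and $s_k\asymp\sqrt n\,k^{-a}$ for $k>K$. Then E$^+(\varepsilon)$ holds with $\varepsilon\asymp n^{-(2a-1)/(4a+2)}$. On this scale the conditions of BMR require $a>5$.

Since $\Delta\le1$, we assume in all proofs of upper bounds that $\varepsilon\ell^3$ is below a sufficiently small constant. We use two elementary facts repeatedly. First, if $N_j'=\sum_lw_{jl}N_l$ for matrices $N_l$, then

$$\sum_jN_j'N_j'^\top\preceq\|w\|_{sp}^2\sum_lN_lN_l^\top,\tag{1}$$

as one sees by evaluating both quadratic forms. Second, for covariance matrices with eigenvalues bounded away from zero and infinity, Pinsker's inequality gives

$$\mathrm{TV}\big(\mathcal N(\mu,V),\mathcal N(\mu',V')\big)\lesssim\|\mu-\mu'\|+\|V-V'\|_F.\tag{2}$$

### 2.2 The Accompanying Gaussian Experiment

Let $G$ be a standard Gaussian vector in $\mathbb S$, so that $\sqrt2G$ is the Gaussian Orthogonal Ensemble (GOE). For a positive semi-definite operator $\Gamma$ on $\mathbb S$, *observing $\theta$ with precision $\Gamma$* means observing $\Gamma^{1/2}\theta+G$.

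By sufficiency, this is equivalent to observing $J\theta$ in white noise, for any linear $J$ with $J^*J=\Gamma$. Likewise, independent observations with precisions $\Gamma_1$ and $\Gamma_2$ are equivalent to one with precision $\Gamma_1+\Gamma_2$. Both facts hold conditionally when the operators depend on data already observed.

The Fisher information of $\mathcal A_n$ at $C$ is the operator

$$\Gamma_CH:=\tfrac12C^{-1}HC^{-1}.$$

Put $\eta:=\rho^3/8$. In the experiment $\mathcal G_n$ one first observes $Y:=\theta+\eta^{-1/2}G$ and computes a pilot estimator $C=C(Y)\in\mathbb S_\rho$. Then one observes $\theta$ with precision $\Gamma_C-\eta$, with fresh noise. Both stages are linear Gaussian models with known covariance, and the total precision is the Fisher information at the pilot.

The choice of the pilot matters little. For a function $F$ of two variables and $C\in\mathbb S_\rho$ with eigenvalues $a_i$, let $F_CH$ be obtained by multiplying the $(i,j)$th entry of $H$, in an eigenbasis of $C$, by $F(a_i,a_j)$. For instance, $\Gamma_C$ corresponds to $F(a,b)=1/(2ab)$.

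**Lemma 1.** *Let $F$ be smooth near $[\rho,1/\rho]^2$. For $C,C'\in\mathbb S_\rho$ and $H\in\mathbb S$,*

$$\|(F_C-F_{C'})H\|_F\lesssim\|C-C'\|_4\|H\|_4,$$

*with a constant depending on bounds for finitely many derivatives of $F$.*

*Suppose also that $F$ is symmetric and positive, and that $C,C'$ are functions of the data already observed. Then appending an observation with precision $F_C$, or one with precision $F_{C'}$, gives experiments at distance*

$$\lesssim\sup_\theta\mathbb E_\theta\min\{1,\|\theta-C\|_4^2+\|\theta-C'\|_4^2\}.$$

### 2.3 Pilot Estimators

Let $P$ be the projection onto the span of $M_1,\dots,M_K$, and $P_\lambda$ the projection onto the span of the $M_k$ with $s_k\ge\lambda$. Define

$$\|H\|_*^2:=\sum_k\frac{\langle H,M_k\rangle_F^2}{s_k^2},\qquad[H]:=\max\Big\{\|PH\|_*,\ \sup_{\lambda\ge1}\frac\lambda\varepsilon\|P_\lambda H\|_{sp}\Big\}.$$

**Lemma 2.** *(a) The seminorm $[\cdot]$ is at most $\|\cdot\|_F$. If $H$ is a difference of two elements of $\Theta$, then*

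$$\|H\|_*\le2+\|PH\|_*,\qquad\|H\|_4^2\le6\varepsilon\|H\|_*\max\{[H],\|H\|_*\}.$$

*(b) If $Z$ is centered Gaussian in $\mathbb S$ with covariance operator at most $\sigma^2$, then $[Z]\lesssim\sigma\sqrt\ell$. If $Z=\Sigma^{1/2}(\xi\xi^\top-I)\Sigma^{1/2}$ with $\xi\sim\mathcal N(0,I)$ and $\|\Sigma\|_{sp}\lesssim1$, then $[Z]\lesssim\ell$. Each bound holds with probability at least $1-n^{-2}$.*

For $Y\in\mathbb S$, let $C(Y)$ be the first element of a fixed dense sequence in $\Theta$ that minimizes $[Y-\cdot\,]$ up to an error of $1$. Then

$$[\theta-C(Y)]\le2[Y-\theta]+1.$$

Put

$$\mathcal D:=\{H:\|H\|_*\le c_1\ell,\ \|H\|_4^2\le c_1\varepsilon\ell^2\}.$$

An estimator $C$ with countably many values in $\Theta$ is a *good pilot* if $\mathbb P_\theta[\theta-C\notin\mathcal D]\le1/n$ for all $\theta$. Fix $c_1=c_1(\rho)$ large enough. By Lemma 2, $C(\theta+Z)$ is then a good pilot for both kinds of noise in (b), with $\sigma\lesssim1$. This is the pilot used in $\mathcal G_n$.

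### 2.4 Gaussianization along a Brownian Bridge

Let $B_t:=tX+b_t$ for $t\in[0,1]$, where $b$ is an independent standard Brownian bridge in $\mathbb R^n$. Observing $B$ is equivalent to observing $X$. Put

$$A_t(\theta):=(1-t)I+t\theta\in\mathbb S_\rho,\qquad R_t(\theta):=(\theta-I)A_t(\theta)^{-1}.$$

We have $B_t\sim\mathcal N(0,tA_t(\theta))$ and $\mathbb E[X\mid B_u,u\le t]=\theta A_t(\theta)^{-1}B_t$. Inserting this in the drift $(X-B_t)/(1-t)$ of the bridge gives

$$dB_t=R_t(\theta)B_t\,dt+dW_t,\tag{3}$$

with a Brownian motion $W$ in the filtration of $B$. For $C\in\mathbb S_\rho$ and $A=A_t(C)$, define

$$J_{t,C}H:=\sqrt t\,A^{-1}HA^{-1/2},\qquad\Gamma_{t,C}H:=\tfrac12t^2A^{-1}HA^{-1}.$$

Since $(tA^{-1})'=A^{-2}$, we have $\frac d{dt}\langle H,\Gamma_{t,C}H\rangle_F=\|J_{t,C}H\|_F^2$. Also $\Gamma_{0,C}=0$ and $\Gamma_{1,C}=\Gamma_C$.

To first order, a perturbation $H$ of $\theta$ changes the drift in (3) by $(J_{t,\theta}H)\xi$, where $\xi$ is standard normal. The next lemma says that one rotation takes all these random vectors close to the deterministic matrices $J_{t,\theta}H$. We regard $\mathbb R^n$ as the first column of the Euclidean space $\mathbb K:=\mathbb R^{n\times n}$.

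**Lemma 3.** *Let $N_1,\dots,N_d$ be $n\times n$-matrices, $d\le n^4$, with $\|\sum N_jN_j^\top\|_{sp}\le\sigma^2$ and $\|\sum N_j^\top N_j\|_{sp}\le\sigma^2$. Write $N_x:=\sum x_jN_j$, and let $\xi\sim\mathcal N(0,I)$. There is a random variable $Z$ with $\mathbb EZ^2\lesssim\sigma^2\ell^4$ such that*

$$\|N_x\xi\|\le\|N_x\|_F+Z\|x\|\quad\text{for all }x.$$

*If $d\le n^2$, there is also an orthogonal map $O$ of $\mathbb K$, depending on $\xi$, such that*

$$\|O(N_x\xi)-N_x\|_F\le Z\|x\|\quad\text{for all }x.$$

**Proposition 1.** *Let $0\le t_0<t_1\le1$. Let $S$ consist of $(B_t)_{t\le t_0}$ and of data independent of $B$, and let $C=C(S)$ be a good pilot. Appending $(B_t)_{t_0\le t\le t_1}$ to $S$, or appending an observation with precision $\Gamma:=\Gamma_{t_1,C}-\Gamma_{t_0,C}$, gives experiments at distance $\lesssim\varepsilon\ell^3$.*

*Proof.* **The rotation.** For an orthogonal map $O$ of $\mathbb K$, put

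$$e_t(O):=\sup_{\vartheta\in\Theta,\ \vartheta-C\in\mathcal D}\big\|O\{(R_t(\vartheta)-R_t(C))B_t\}-J_{t,C}(\vartheta-C)\big\|_F.$$

Let $O_t$ be the first element of a fixed dense sequence of orthogonal maps with $e_t(O_t)\le\inf e_t+\varepsilon$. This is a measurable function of $(t,C,B_t)$ and does not involve $\theta$.

To bound the infimum we may use the true $\theta$. Fix $t>0$, and write $A=A_t(\theta)$ and $B_t=\sqrt tA^{1/2}\xi$ with $\xi\sim\mathcal N(0,I)$. For $\vartheta=\theta+H\in\Theta$ we have $R_t(\vartheta)-R_t(\theta)=A_t(\vartheta)^{-1}HA^{-1}$. The resolvent identity then gives

$$(R_t(\vartheta)-R_t(\theta))B_t=(J_{t,\theta}H)\xi-t^{3/2}A_t(\vartheta)^{-1}\,HA^{-1}HA^{-1/2}\xi.\tag{4}$$

Apply Lemma 3 to the matrices $s_kJ_{t,\theta}M_k$, for which $\sigma\lesssim\varepsilon$. Apply it also to the doubly indexed matrices $s_ks_lM_kA^{-1}M_lA^{-1/2}$, for which $\sigma\lesssim\varepsilon^2$. In the second case the coefficient vector of $HA^{-1}HA^{-1/2}$ has norm $\|H\|_*^2$. We obtain one orthogonal map $O$ such that, for all $\vartheta=\theta+H\in\Theta$,

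$$\big\|O\{(R_t(\vartheta)-R_t(\theta))B_t\}-J_{t,\theta}H\big\|_F\lesssim Z\|H\|_*+Z'\|H\|_*^2+\|H\|_4^2,\tag{5}$$

where $\mathbb EZ^2\lesssim\varepsilon^2\ell^4$ and $\mathbb EZ'^2\lesssim\varepsilon^4\ell^4$. As (5) is uniform in $\vartheta$, the dependence between $C$ and $B_t$ is harmless.

Suppose that $\theta-C\in\mathcal D$ and $\vartheta-C\in\mathcal D$. Use (5) at $\vartheta$ and at $C$, and subtract. By Lemma 1, $\|(J_{t,\theta}-J_{t,C})(\vartheta-C)\|_F\lesssim\varepsilon\ell^2$, uniformly in $t$. Hence $e_t(O_t)\lesssim\ell Z+\ell^2Z'+\varepsilon\ell^2$, and

$$\mathbb E_\theta\,\mathbf 1\{\theta-C\in\mathcal D\}\,e_t(O_t)^2\lesssim\varepsilon^2\ell^6.\tag{6}$$

**The change of measure.** Append independent Brownian coordinates to $B$, so that it takes values in $\mathbb K$. Its drift remains in the first column. Condition on $S$, and let $P_\vartheta$ be the law on $[t_0,t_1]$ of the solution of (3) with parameter $\vartheta$, started at $B_{t_0}$.

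By Lévy's theorem, $d\widetilde W_t:=O_t(dB_t-R_t(C)B_t\,dt)$ defines a Brownian motion under $P_C$. Therefore

$$T:=\int_{t_0}^{t_1}J_{t,C}^*\,d\widetilde W_t\sim\mathcal N(0,\Gamma)\quad\text{under }P_C.$$

Define probability measures $Q_\theta$ by

$$\frac{dQ_\theta}{dP_C}:=\exp\Big\{\langle\theta-C,T\rangle_F-\tfrac12\langle\theta-C,\Gamma(\theta-C)\rangle_F\Big\}.$$

The statistic $T$ is sufficient for this family and has the law $\mathcal N(\Gamma(\theta-C),\Gamma)$ under $Q_\theta$. So observing the path under $Q_\theta$ is exactly equivalent to observing $\theta$ with precision $\Gamma$.

By Girsanov's theorem, the drift under $Q_\theta$ is $R_t(C)B_t+O_t^{-1}J_{t,C}(\theta-C)$. On the event $\theta-C\in\mathcal D$, the Kullback–Leibler divergence thus satisfies

$$\mathrm{KL}(P_\theta,Q_\theta)\le\frac12\int_{t_0}^{t_1}\mathbb E_\theta[e_t(O_t)^2\mid S]\,dt.$$

Pinsker's inequality, Jensen's inequality and (6) give $\mathbb E_\theta\mathrm{TV}(P_\theta,Q_\theta)\lesssim n^{-1}+\varepsilon\ell^3$. $\square$

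### 2.5 Assembling the Steps

The operator $\Gamma_C-\Gamma_{1/2,C}$ equals $F_C$ for

$$F(a,b)=\frac1{2ab}-\frac1{2(1+a)(1+b)}\ge\frac{\rho^3}4=2\eta.$$

The matrix $4B_{1/2}B_{1/2}^\top-I$ is $\theta$ plus noise of the second kind in Lemma 2(b), with $\Sigma=I+\theta$. It therefore provides a good pilot $C'$.

By Proposition 1 on $[1/2,1]$, the experiment $\mathcal A_n$ is within $O(\varepsilon\ell^3)$ of the experiment $\mathcal B_n$ in which one observes $(B_t)_{t\le1/2}$ and then $\theta$ with precision $F_{C'}$.

Split the last observation into $Y=\theta+\eta^{-1/2}G$, which is independent of $B$, and an observation with precision $F_{C'}-\eta$. Let $C=C(Y)$. By Lemma 1, this precision may be replaced by $F_C-\eta$ at cost $O(\varepsilon\ell^2)$. Call the result $\mathcal C_n$.

In $\mathcal C_n$, the path $(B_t)_{t\le1/2}$ is independent of all other data, and those data contain the good pilot $C$. Proposition 1 on $[0,1/2]$ replaces the path by an observation with precision $\Gamma_{1/2,C}$. Since $\Gamma_{1/2,C}+F_C-\eta=\Gamma_C-\eta$, we have arrived at $\mathcal G_n$. One more application of Lemma 1 allows other pilots, and we have proved our main result.

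**Theorem 1.** *Let $\Theta\subset\mathbb S_\rho$ satisfy Condition E($\varepsilon$). Then*

$$\Delta(\mathcal A_n,\mathcal G_n)\lesssim\varepsilon\log^3n.$$

*If $\mathcal G_n$ is defined with any other pilot $\tilde C(Y)\in\mathbb S_\rho$, the bound holds after adding $\sup_\theta\mathbb E_\theta\min\{1,\|\theta-\tilde C\|_4^2\}$.*

### 2.6 Classes Close to a Linear Space

Let $\mathbb L\subset\mathbb S$ have an orthonormal basis $M_1,\dots,M_K$, with $K\ge1$, and let $P$ be the projection onto $\mathbb L$. Put

$$v:=\Big\|\sum_{k\le K}M_k^2\Big\|_{sp},\qquad\delta:=\sup_{\theta\in\Theta}\|\theta-P\theta\|_F,$$

and suppose that $\delta\le\rho/2$. By (1), $v$ depends only on $\mathbb L$. Let $\Lambda_C$ be the restriction of $P\Gamma_C$ to $\mathbb L$. The global Gaussian experiment $\mathcal L_n$ of BMR consists of one observation from $\mathcal N(P\theta,\Lambda_{P\theta}^{-1})$.

By (2), replacing $\theta$ by $P\theta$ in $\mathcal A_n$ costs $O(\delta)$. So we may assume $\Theta\subset\mathbb L$, after halving $\rho$. Then E($\varepsilon$) holds with $\varepsilon^2=Kv$, $s_k^2=K$ for $k\le K$, and $s_k=0$ otherwise. It remains to compare $\mathcal G_n$ with $\mathcal L_n$.

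The pilot depends only on $y:=PY$. By sufficiency, $\mathcal G_n$ reduces to $y$ and, given $y$, a vector $y'\sim\mathcal N(\theta,(\Lambda_C-\eta)^{-1})$. Replace $y'$ by $z:=\Lambda_C^{-1}\{\eta y+(\Lambda_C-\eta)y'\}$, which is an invertible change. Then

$$z\mid y\ \sim\ \mathcal N\big(\theta+\eta\Lambda_C^{-1}(y-\theta),\ \Lambda_C^{-1}-\eta\Lambda_C^{-2}\big).\tag{7}$$

Let $\Pi_\theta$ be the joint law of $(y,z)$ obtained by putting $\Lambda_\theta$ in place of $\Lambda_C$ in (7). It is Gaussian, and under it

$$z\sim\mathcal N(\theta,\Lambda_\theta^{-1}),\qquad y\mid z\sim\mathcal N(z,\eta^{-1}-\Lambda_\theta^{-1}).\tag{8}$$

If $\theta-C\in\mathcal D$, then

$$\|\Lambda_C-\Lambda_\theta\|_F^2\lesssim\sum_{k\le K}\|(C^{-1}-\theta^{-1})M_k\|_F^2\lesssim v\|C-\theta\|_F^2\lesssim\varepsilon^2\ell^2.\tag{9}$$

The two conditional means of $z$ differ by $\eta\Lambda_C^{-1}(\Lambda_\theta-\Lambda_C)Z$, where $Z:=\Lambda_\theta^{-1}(y-\theta)$. By Lemma 2(b), with probability at least $1-n^{-2}$,

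$$\|Z\|_4^2\le\|Z\|_{sp}\|Z\|_F\le\varepsilon[Z]^2\lesssim\varepsilon\ell.$$

Lemma 1 then bounds the difference of the means by $O(\varepsilon\ell^2)$. By (2), the law of $(y,z)$ in $\mathcal G_n$ is within $O(\varepsilon\ell^2)$ of $\Pi_\theta$. In view of (8), the statistic $z$ reproduces $\mathcal L_n$ with this error.

Conversely, given the observation $z$ of $\mathcal L_n$, draw $y$ from $\mathcal N(z,\eta^{-1}-\Lambda_{C(z)}^{-1})$. Since $C(z)$ is a good pilot, (2), (8) and (9) show that this pair is within $O(\varepsilon\ell)$ of $\Pi_\theta$. Together with Theorem 1, this proves the following.

**Theorem 2.** *We have*

$$\Delta(\mathcal A_n,\mathcal L_n)\lesssim\delta+\sqrt{Kv}\,\log^3n.$$

*In particular, if $\delta\to0$ and $\max_{k\le K}n\|M_k\|_{sp}^2$ is bounded, the experiments are asymptotically equivalent whenever $K^2\log^6n=o(n)$.*

For $m$ independent observations with an unrestricted $d\times d$ covariance matrix, $Kv\asymp d^3/m$. This is the scale of the Wishart–GOE transition of Jiang and Li (2015) and Bubeck et al. (2016).

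### 2.7 Variance Stabilization and the Matrix Logarithm

Let $\Phi$ map $\Theta$ into a separable Hilbert space $\mathbb H$, and let $\mathcal H_n$ be the experiment of observing $\Phi(\theta)$ in standard white noise. We impose two conditions, with $\kappa\ge1$ fixed and $\beta\le1$. Constants may now depend on $\kappa$.

**(V1)** For all $\theta,\vartheta\in\Theta$, we have $\kappa^{-1}\|\theta-\vartheta\|_F\le\|\Phi(\theta)-\Phi(\vartheta)\|\le\kappa\|\theta-\vartheta\|_F$.

**(V2)** For each $C\in\Theta$ there is a linear map $D_C:\mathbb S\to\mathbb H$ with $D_C^*D_C=\Gamma_C$ such that, for all $\theta\in\Theta$ with $\|\theta-C\|_F\le n^{1/4}$,

$$\|\Phi(\theta)-\Phi(C)-D_C(\theta-C)\|\le\kappa\|\theta-C\|_4^2+\beta.$$

**Lemma 4.** *Grant E$^+(\varepsilon)$, (V1) and (V2). From an observation of $\Phi(\theta)/\sqrt2$ in standard white noise one can construct an estimator $C'$, with countably many values in $\Theta$, such that $\|\theta-C'\|_4^2\lesssim\varepsilon\ell^2$ with probability $1-O(1/n)$.*

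Split $\mathcal H_n$ into two independent observations of $\Phi(\theta)/\sqrt2$. Suppose that data independent of one half provide an estimator $C'$ with the accuracy in Lemma 4. Then $\|\theta-C'\|_F\le n^{1/4}$ with probability $1-O(1/n)$. After subtracting $\Phi(C')/\sqrt2$, condition (V2) shows that this half can be replaced by an observation with precision $\Gamma_{C'}/2$, at cost $O(\varepsilon\ell^2+\beta)$.

We now repeat Section 2.5 with $F(a,b)=1/(4ab)\ge2\eta$. Replace the second half, using the estimator from the first half. Split off $Y$ and change the pilot to $C(Y)$ by Lemma 1. Then replace the first half, using $C(Y)$. The result is $\mathcal G_n$, so Theorem 1 yields the next statement.

**Theorem 3.** *Let $\Theta\subset\mathbb S_\rho$ satisfy E$^+(\varepsilon)$, and let $\Phi$ satisfy (V1) and (V2). Then*

$$\Delta(\mathcal A_n,\mathcal H_n)\lesssim\varepsilon\log^3n+\beta.$$

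Take $\Phi(\theta)=\log\theta/\sqrt2$. Let $(a_i,u_i)$ and $(b_j,w_j)$ be the eigenpairs of $\theta$ and $\vartheta$. For any function $g$,

$$\|g(\theta)-g(\vartheta)\|_F^2=\sum_{i,j}(g(a_i)-g(b_j))^2\langle u_i,w_j\rangle^2,$$

which gives (V1). With $H=\theta-C$,

$$\log\theta-\log C=\int_0^\infty(C+u)^{-1}H(C+u)^{-1}du-\int_0^\infty(C+u)^{-1}H(\theta+u)^{-1}H(C+u)^{-1}du.$$

The second integral has Frobenius norm $\lesssim\|H\|_4^2$. The first is $F_CH$ for $F(a,b)=(\log a-\log b)/(a-b)$, and $|F(a,b)-(ab)^{-1/2}|\lesssim|a-b|$. It therefore differs from $C^{-1/2}HC^{-1/2}$ by $O(\|CH-HC\|_F)$. So (V2) holds with $D_C=\Gamma_C^{1/2}$ and with $\beta$ of the order of the commutators.

**Corollary 1.** *Under E$^+(\varepsilon)$, the Le Cam distance between $\mathcal A_n$ and the observation of*

$$\log\theta+\mathrm{GOE}$$

*is at most a constant times*

$$\varepsilon\log^3n+\sup\big\{\|\theta\vartheta-\vartheta\theta\|_F:\ \theta,\vartheta\in\Theta,\ \|\theta-\vartheta\|_F\le n^{1/4}\big\}.$$

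The commutators reflect a real difference. Since $F(a,b)<(ab)^{-1/2}$ for $a\ne b$, the two experiments have different Fisher information in every direction that does not commute with $\theta$.

### 2.8 Optimality of the Exponent

Let $n=Kr$ with $r\ge2$, and put $\tau:=\sqrt{2/r}$. Let $\mathbb L$ consist of the diagonal matrices that are constant on $K$ consecutive blocks of length $r$. The discrete cosine basis of $\mathbb L$ satisfies $n\|M_k\|_{sp}^2\le2$. Let $\Theta\subset\mathbb L$ have the block values $1+\tau\omega_k$, with $\omega\in\{0,1\}^K$.

Condition E$^+(K/\sqrt n)$ holds, all matrices commute, and $\|\theta-I\|_4^2\le2K/\sqrt n$. Consider the experiments $\mathcal L_n$, $\log\theta+\mathrm{GOE}$ and $\theta+\mathrm{GOE}$. The last is $\mathcal G_n$ with the constant pilot $I$. By Theorem 2, Corollary 1 and Theorem 1, each is within $O(K\ell^3/\sqrt n)$ of $\mathcal A_n$. For a lower bound we compare Bayes risks on the cube, in the manner of Brown and Zhang (1998).

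By sufficiency, $\mathcal A_n$ and these three experiments reduce to $K$ independent observations of the respective forms

$$\omega_k+(1+\tau\omega_k)S_k,\qquad\omega_k+(1+\tau\omega_k)Z_k,\qquad\omega_k\tau^{-1}\log(1+\tau)+Z_k,\qquad\omega_k+Z_k.$$

Here $Z_k$ is standard normal, with density $\phi$, and $S_k$ is a standardized $\chi^2_r$-variable. The Edgeworth expansion (Petrov, 1975, Chapter VI) gives, uniformly in $x$,

$$\mathbb P[S_k\le x]=\mathbb P[Z_k\le x]+\tfrac\tau3(1-x^2)\phi(x)+O(\tau^2).$$

Give the $\omega_k$ independent Bernoulli($\pi_1$) priors, with $(1-\pi_1)\phi(0)=\pi_1\phi(1)=:w$. The Bayes test for $\omega_k$ is a threshold test. In the second experiment this holds up to a region of exponentially small probability, since the second root of the likelihood ratio equation is of order $1/\tau$.

As $\tau\to0$, the error probability of a threshold test converges uniformly to a function with the unique minimizer $0$ and minimum $e_0\in(0,1)$. So the first-order term of the Bayes error is found by expanding at threshold $0$. This gives

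$$e=e_0+w\gamma\tau+o(\tau),\qquad\gamma=\tfrac23,\ 1,\ \tfrac12,\ 0,$$

respectively. The first Bayes error thus differs from each of the others by at least a constant times $r^{-1/2}$, for large $r$.

The $\omega_k$ are independent under the posterior. Hence the coordinatewise Bayes rule minimizes the probability of more than $t$ errors, and the minimum is $\mathbb P[\mathrm{Bin}(K,e)>t]$. Its derivative in $e$ is $K\,\mathbb P[\mathrm{Bin}(K-1,e)=t]$. Take $t=\lfloor Ke'\rfloor$, where $e'$ is the Bayes error in $\mathcal A_n$. By Stirling's formula, the derivative is $\gtrsim\sqrt K$ for $e$ near $e_0$ with $|e-e'|\le K^{-1/2}$. The Bayes risks therefore differ by $\gtrsim\min\{1,\sqrt{K/r}\}$.

**Theorem 4.** *There are universal constants $c>0$ and $r_0$ such that, for $r\ge r_0$ and this class $\Theta$, the distance from $\mathcal A_n$ to each of $\mathcal L_n$, $\log\theta+\mathrm{GOE}$ and $\theta+\mathrm{GOE}$ is at least*

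$$c\min\{1,K/\sqrt n\}.$$

Thus the upper bounds are attained up to the factor $\log^3n$. For $K=r$, this class satisfies $\sum_kk\langle\theta-I,M_k\rangle_F^2\le2n$. So the restriction $a>1/2$ in Section 2.1 is also sharp.

## 3. Asymptotic Equivalence for Random Fields and Locally Stationary Series

In this section constants may depend on the fixed parameters of the class.

### 3.1 Stationary Fields on Irregular Sets of Sites

Let a centered stationary Gaussian field on $\mathbb Z^d$ be observed at an arbitrary known set of $n$ sites. Suppose that its covariance function $c$ satisfies

$$\sum_h(1+|h|)^{2s}c(h)^2\le L,\qquad\inf_x\sum_hc(h)e^{-i\langle h,x\rangle}\ge\rho^*>0,$$

with $s>d/2$. Then $\Theta\subset\mathbb S_\rho$, with $\rho$ independent of the sites.

For each pair of lags $\pm h$, let $N_h$ be the $0$–$1$ matrix marking the ordered pairs of sites at lag $\pm h$, and let $n_h$ be their number. The $N_h$ are orthogonal, $\|N_h\|_{sp}\le2$, and $\theta=\sum c(h)N_h$. In general they do not commute.

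Use $M_h:=N_h/\sqrt{n_h}$ for $n_h>0$. Leave the $K\lesssim R^d$ coordinates with $|h|\le R$ unrestricted, with $s_h^2=K$, and put $s_h^2=Ln_h(1+|h|)^{-2s}$ for $|h|>R$. Condition E($\varepsilon$) holds with

$$\varepsilon^2\lesssim\frac{R^{2d}}{\min\{n_h:|h|\le R,\ n_h>0\}}+R^{d-2s}.$$

Theorem 1 now gives the following result.

**Theorem 5.** *Let $s>d/2$ and $R=(\log n)^{7/(2s-d)}$. Suppose that every lag with $|h|\le R$ either does not occur or occurs at least $R^{2d}\log^7n$ times. Then $\mathcal A_n$ and $\mathcal G_n$ are asymptotically equivalent.*

### 3.2 Vector-Valued Locally Stationary Series

Fix $p\ge1$ and $s>1$. Expand functions $g:[0,1]\times[-\pi,\pi]\to\mathbb C^{p\times p}$ as $g=\sum_{a\in\mathbb Z^2}\hat g_ae_a$, where $e_a(u,x)=\exp(2\pi ia_1u-ia_2x)$. Put

$$\|g\|_{L_2}^2=\sum_a\|\hat g_a\|_F^2,\qquad\|g\|_{H^s}^2=\sum_a(1+|a|)^{2s}\|\hat g_a\|_F^2.$$

Call $g$ *admissible* if its values are Hermitian and $g(u,-x)=\overline{g(u,x)}$. The class $W(s,L,\rho^*)$ consists of the admissible $f$ with $\|f\|_{H^s}\le L$ and eigenvalues in $[\rho^*,1/\rho^*]$.

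We observe a $p$-variate centered Gaussian series of length $n$ with time-varying spectral density $f/(2\pi)$; see Dahlhaus (2000) for such processes. As in BMR, its covariance matrix $\theta(f)$ is taken to have the blocks

$$\theta(f)_{jj'}=\frac1{2\pi}\int_{-\pi}^\pi e^{i(j-j')x}f(\min\{j,j'\}/n,x)\,dx,\qquad0\le j,j'<n.$$

Section 2 applies with $pn$ in place of $n$.

Let $\Psi$ be a smooth injective map from the positive definite Hermitian $p\times p$-matrices into a separable Hilbert space, such that

$$\|D\Psi(F)H\|^2=\operatorname{tr}(F^{-1}HF^{-1}H).\tag{10}$$

For $p=1$, take $\Psi=\log$. For any $p$, one may take $\Psi(F)$ to be twice the square root of the circular complex normal density with covariance $F$, since (10) is its Fisher information. By the embedding theorem of Nash (1956), a finite-dimensional target space is also possible. The experiment $\mathcal A_n^*$ consists in observing

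$$dZ(u,x)=\Psi(f(u,x))\,du\,dx+\sqrt{2\pi/n}\;dW(u,x),\qquad(u,x)\in[0,1]\times[0,\pi],$$

where $dW$ is standard white noise with values in the target space of $\Psi$.

We use the circulant-type matrices of BMR. Let $E:=\operatorname{diag}(e^{2\pi ij/n})$ and $S_{jj'}:=\mathbf 1\{j-j'\equiv1\bmod n\}$, and put

$$\operatorname{Op}(g):=\sum_aE^{a_1}S^{a_2}\otimes\hat g_a.$$

The map $n^{-1/2}\operatorname{Op}$ is unitary from the trigonometric polynomials with frequencies in $(-n/2,n/2]^2$ onto $\mathbb C^{pn\times pn}$. We write $\operatorname{Op}^{-1}$ for the inverse of $\operatorname{Op}$ on this domain.

Fix $s'\in(1,s)$ and $m:=\lfloor\sqrt n/4\rfloor$. Degrees refer to $\max\{|a_1|,|a_2|\}$, and $g^{[m]}$ is the truncation of $g$ at degree $m$. Recall that $H^{s'}$ is an algebra, and that composition with smooth functions maps bounded subsets of $H^s$ to bounded subsets (Runst and Sickel, 1996, Chapters 4 and 5).

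**Lemma 5.** *For $n$ large enough, the following hold.*

*(a) $\|\theta(g)\|_{sp}+\|\operatorname{Op}(g)\|_{sp}\lesssim\sum_a\|\hat g_a\|_F\lesssim\|g\|_{H^{s'}}$. Moreover, $\theta(f)\succeq(\rho^*/4)I$ on $W(s,L,\rho^*)$.*

*(b) $\|\theta(g-g^{[m]})\|_F+\sqrt n\|g-g^{[m]}\|_{L_2}\lesssim n^{(1-s)/2}\|g\|_{H^s}$. If $g$ has degree at most $m$, then $\frac n2\|g\|_{L_2}^2\le\|\theta(g)\|_F^2\le n\|g\|_{L_2}^2$.*

*(c) If $g$ and $h$ have degree at most $2m$, then*

$$\|\theta(g)-\operatorname{Op}(g)\|_F\lesssim\|g\|_{H^{s'}},\qquad\|\operatorname{Op}(g)\operatorname{Op}(h)-\operatorname{Op}(gh)\|_F\lesssim\|g\|_{H^{s'}}\|h\|_{H^{s'}}.$$

By (a), (b) and (2), replacing $f$ by $f^{[m]}$ changes both experiments by $O(n^{(1-s)/2})$. Also $f^{[m]}\to f$ uniformly on the class. After halving $\rho^*$, we may therefore assume that $f$ has degree at most $m$.

Then $f\mapsto\theta(f)$ is injective, and we put $\Phi(\theta(f)):=\sqrt{n/(2\pi)}\,\Psi(f)$, an element of the $L_2$-space $\mathbb H$ over $[0,1]\times[0,\pi]$. An injective immersion is bi-Lipschitz on compact sets, so (V1) follows from (b).

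#### 3.2.1 The Ellipsoid Condition

The admissible functions have a real orthonormal basis $(\varphi_j)$ in which each element involves only four frequencies $(\pm a_1,\pm a_2)$, for some $a=a(j)$. By Lemma 5(a), $\|\theta(\varphi_j)\|_{sp}\lesssim1$.

Let $k:=\lceil n^{1/(2s+2)}\rceil$, and let $\mathbb L$ be spanned by the $\theta(\varphi_j)$ of degree at most $k$. Define $P$ and $v$ as in Section 2.6. Lemma 5(b) and (1) give $v\lesssim k^2/n$.

For the degrees in $(k,m]$, put $T_j:=L(1+|a(j)|)^{-s}\theta(\varphi_j)$. Then $\Theta\subset\mathbb L+\{\sum x_jT_j:\|x\|\le1\}$, and

$$\Big\|\sum T_j^2\Big\|_{sp}\lesssim k^{2-2s},\qquad\Big\|\sum x_jT_j\Big\|_F\lesssim\sqrt n\,k^{-s}\|x\|.$$

By (1), $\|\sum(PT_j)^2\|_{sp}\lesssim nk^{-2s}v\lesssim k^{2-2s}$. So the same bound holds for the matrices $T_j-PT_j$. The singular value decomposition of $x\mapsto\sum x_j(T_j-PT_j)$ provides the semi-axes and basis elements orthogonal to $\mathbb L$, and does not change the sum of squares.

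Give a basis of $\mathbb L$ the squared weights $\varepsilon\sqrt{pn}$. Its contribution to the matrix variance is $\varepsilon\sqrt{pn}\,v\lesssim\varepsilon k^{1-s}$. Hence E$^+(\varepsilon)$ holds when $\varepsilon$ is a large multiple of $k^{1-s}$.

#### 3.2.2 Verification of (V2)

Let $C=\theta(f)$ and $C+H=\theta(f+h)$ lie in $\Theta$, with $\|H\|_F\le(pn)^{1/4}$. Then $\|h\|_{L_2}\lesssim n^{-1/4}$, and interpolation gives

$$b:=\|h\|_{H^{s'}}\lesssim n^{-(s-s')/(4s)}.$$

Put $g:=f^{-1/2}$ and $V:=\theta(g^{[m]})$, a real symmetric matrix. For every $h'$ of degree at most $m$, Lemma 5 yields

$$\|V\theta(h')V-\operatorname{Op}(g^{[m]}h'g^{[m]})\|_F+\sqrt n\,\|g^{[m]}h'g^{[m]}-gh'g\|_{L_2}\lesssim\|h'\|_{H^{s'}}.\tag{11}$$

Taking $h'=f$ shows that $\|VCV-I\|_F\lesssim1$. The polar decomposition $VC^{1/2}=(VCV)^{1/2}O$ then gives an orthogonal matrix $O$ with $\|V-OC^{-1/2}\|_F\lesssim1$. Since $\|H\|_{sp}\lesssim b$, inequality (11) with $h'=h$ implies

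$$\sqrt n\,\big\|\operatorname{Op}^{-1}(OC^{-1/2}HC^{-1/2}O^\top)-ghg\big\|_{L_2}\lesssim b.\tag{12}$$

By (10), the map $gh'g\mapsto\pi^{-1/2}D\Psi(f)h'$ is an isometry from the admissible functions in $L_2$ into $\mathbb H$. Extend it to a real-linear isometry $U$ on all matrix-valued functions in $L_2$, after enlarging $\mathbb H$ by coordinates that carry only noise. Define

$$D_CH:=\sqrt{n/2}\;U\operatorname{Op}^{-1}(OC^{-1/2}HC^{-1/2}O^\top),\qquad H\in\mathbb S.$$

Then $D_C^*D_C=\Gamma_C$. By (12), $D_C\theta(h)$ is within $O(b)$ of $\sqrt{n/(2\pi)}\,D\Psi(f)h$. The Taylor remainder of $\Psi$ contributes at most a constant times

$$\sqrt n\|h^2\|_{L_2}=\|\operatorname{Op}(h^2)\|_F\le\|H\|_4^2+O(b^2),$$

by Lemma 5(c). So (V2) holds with $\beta\lesssim n^{-(s-s')/(4s)}$, and Theorem 3 applies.

**Theorem 6.** *For every $p\ge1$ and $s>1$, the $p$-variate Gaussian locally stationary series with $f\in W(s,L,\rho^*)$ is asymptotically equivalent to the white noise experiment $\mathcal A_n^*$.*

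## Appendix: Proofs of the Lemmata

We use the noncommutative Khintchine inequality. For $d_1\times d_2$-matrices $N_i$, independent standard normal $g_i$, and $q\ge\max\{2,\log(d_1+d_2)\}$,

$$\Big(\mathbb E\Big\|\sum g_iN_i\Big\|_{sp}^q\Big)^{1/q}\lesssim\sqrt q\,\max\Big\{\Big\|\sum N_iN_i^\top\Big\|_{sp},\Big\|\sum N_i^\top N_i\Big\|_{sp}\Big\}^{1/2}.\tag{13}$$

This follows by integrating the tail bound in Theorem 1.5 of Tropp (2012).

We also use its iterated form (Haagerup and Pisier, 1993; Bandeira et al., 2024). Let $Q_{ij}$, $i,j\le n$, be matrices with at most $n^4$ rows and columns. Arrange them in one block row, in one block column, as the block matrix $(Q_{ij})$, and as the block matrix $(Q_{ji})$. Let $\mu$ be the largest of the four spectral norms. For $q=10\ell$,

$$\Big(\mathbb E\Big\|\sum_{i,j}(\xi_i\xi_j-\delta_{ij})Q_{ij}\Big\|_{sp}^q\Big)^{1/q}\lesssim\ell\mu.\tag{14}$$

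To see this, assume $Q_{ij}=Q_{ji}$, as symmetrizing does not increase $\mu$. By Jensen's inequality we may replace $\delta_{ij}$ by $\xi_i'\xi_j'$, with an independent copy $\xi'$. The sum becomes $\sum(\xi+\xi')_i(\xi-\xi')_jQ_{ij}$, in which the two Gaussian vectors are independent. Now apply (13) to each in turn.

*Proof of Lemma 1.* Extend $F$ to a smooth function with compact support. Fourier inversion gives

$$F_CH=\iint\hat F(u,w)\,e^{iuC}He^{iwC}\,du\,dw,$$

a standard representation of double operator integrals (Birman and Solomyak, 2003). Duhamel's formula gives $\|e^{iuC}-e^{iuC'}\|_4\le|u|\,\|C-C'\|_4$ for the Schatten norm. The first claim follows from Hölder's inequality.

For the second, let $f=\sqrt F$. Subtract $f_CC$ from the observation $f_C\theta+G$, and subtract $f_{C'}C$ from $f_{C'}\theta+G$. These operations are invertible. The conditional means then differ by $(f_C-f_{C'})(\theta-C)$, and the first claim and (2) apply. $\square$

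*Proof of Lemma 2.* Put $v_\lambda:=\|\sum_{s_k\ge\lambda}M_k^2\|_{sp}\le\varepsilon^2/\lambda^2$.

(a) The Cauchy–Schwarz inequality gives

$$\|P_\lambda H\|_{sp}\le\sqrt{v_\lambda}\,\|H\|_F,\qquad\|P_\lambda H\|_{sp}\le\varepsilon\|H\|_*.$$

The first bound, together with $s_k\ge1$ for $k\le K$, shows that $[H]\le\|H\|_F$. The bound on $\|H\|_*$ is immediate from Condition E($\varepsilon$).

Write $H=\sum x_ks_kM_k$ with $\|x\|=\|H\|_*$, and put $\alpha:=\varepsilon\max\{[H],\|H\|_*\}$. Then $\|P_\lambda H\|_{sp}\le\alpha/\lambda$ for every $\lambda>0$. We argue as in Marcinkiewicz interpolation. Let $\nu(u)$ be the number of eigenvalues of $H$ with modulus above $u$. With $\lambda=2\alpha/u$, Weyl's inequality gives

$$\nu(u)\le4u^{-2}\|H-P_\lambda H\|_F^2=4u^{-2}\sum_{s_k<2\alpha/u}s_k^2x_k^2.$$

Hence

$$\|H\|_4^4=\int_0^\infty4u^3\nu(u)\,du\le16\sum_{s_k>0}s_k^2x_k^2\int_0^{2\alpha/s_k}u\,du=32\alpha^2\|x\|^2.$$

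(b) It suffices to consider the at most $n^2$ values $\lambda=s_k\ge1$, for which $v_\lambda\le1$. Let $q=10\ell$.

In the Gaussian case, (1) and (13) bound the $L^q$-norm of $\|P_\lambda Z\|_{sp}$ by $O(\sigma\sqrt{\ell v_\lambda})$. Viewing $PZ$ as a column vector, they bound that of $\|PZ\|_F$ by $O(\sigma\sqrt{\ell K})$.

In the second case, put $N_k:=\Sigma^{1/2}M_k\Sigma^{1/2}$. Then $P_\lambda Z$ has the form in (14), with $Q_{ij}=\sum_{s_k\ge\lambda}(N_k)_{ij}M_k$. By (1), the block row and the block column have norm $\lesssim\sqrt{v_\lambda}$. Both block matrices equal $\sum N_k\otimes M_k$, whose norm is at most

$$\Big\|\sum N_k^2\Big\|_{sp}^{1/2}\,v_\lambda^{1/2}\lesssim v_\lambda.$$

So the $L^q$-norm of $\|P_\lambda Z\|_{sp}$ is $\lesssim\ell\varepsilon/\lambda$. For the column vector $PZ$, all four norms are at most $(\sum_{k\le K}\|N_k\|_F^2)^{1/2}\lesssim\sqrt K$.

Finally, $\|PZ\|_*\le\|PZ\|_F/\sqrt K$ when $K\ge1$. Markov's inequality and a union bound finish the proof. $\square$

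*Proof of Lemma 3.* Norm bounds of the first kind are related to those of Krahmer, Mendelson and Rauhut (2014). For the rotation we compare square roots, with a logarithmic loss as in Kato (1973).

Let $A,D\succeq0$ be the $d\times d$-matrices with

$$(A^2)_{kl}=\langle N_k\xi,N_l\xi\rangle,\qquad(D^2)_{kl}=\langle N_k,N_l\rangle_F.$$

Then $\mathbb EA^2=D^2$, $\|Ax\|=\|N_x\xi\|$ and $\|Dx\|=\|N_x\|_F$. Put $Z:=\|A-D\|_{sp}$, which gives the first inequality.

If $d\le n^2$, polar decomposition provides isometries $U_1,U_2:\mathbb R^d\to\mathbb K$ with $N_x\xi=U_1Ax$ and $N_x=U_2Dx$. Any orthogonal $O$ with $OU_1=U_2$ gives the second inequality. It remains to bound $Z$.

For $\lambda\ge\sigma$, put

$$w:=(D^2+\lambda^2)^{-1/2},\qquad\zeta_\lambda:=\|w(A^2-D^2)w\|_{sp},\qquad\tilde N_k:=\sum_lw_{kl}N_l.$$

By (1), the $\tilde N_k$ satisfy the hypotheses with $\sigma/\lambda$ in place of $\sigma$. Also $\|\tilde N_x\|_F\le\|x\|$. We apply (14) with $Q_{ij}=((\tilde N_k^\top\tilde N_l)_{ij})_{k,l}$.

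The block row and the block column have squared norm

$$\sup_{\|x\|=1}\sum_l\|\tilde N_x^\top\tilde N_l\|_F^2\le\sigma^2/\lambda^2.$$

The two block matrices have the bilinear forms

$$\sum_{k,l}\langle\tilde N_ku_k,\tilde N_lu_l'\rangle\qquad\text{and}\qquad\sum_{k,l}\langle\tilde N_ku_l',\tilde N_lu_k\rangle,$$

where $u_k,u_l'\in\mathbb R^n$ and $\sum\|u_k\|^2=\sum\|u_l'\|^2=1$. By the Cauchy–Schwarz inequality, both are at most $\sigma^2/\lambda^2$. Hence $(\mathbb E\zeta_\lambda^2)^{1/2}\lesssim\ell\sigma/\lambda$.

Now use

$$A-D=\frac2\pi\int_0^\infty\lambda^2\big\{(D^2+\lambda^2)^{-1}-(A^2+\lambda^2)^{-1}\big\}\,d\lambda.$$

The integrand always has norm at most $1$. For $\lambda\ge\sigma$ it equals $\lambda^2w\{I-(I+w(A^2-D^2)w)^{-1}\}w$. Distinguishing the cases $\zeta_\lambda\le1/2$ and $\zeta_\lambda>1/2$ shows that its norm is also at most $2\zeta_\lambda$.

Put $\lambda_1:=\sigma\sqrt n\ge\|D\|_{sp}$. For $\lambda\ge\lambda_1$, the resolvent identity bounds the integrand by $\lambda^{-2}\|A^2-D^2\|_{sp}\le2\lambda_1^2\lambda^{-2}\zeta_{\lambda_1}$. Minkowski's inequality gives

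$$(\mathbb EZ^2)^{1/2}\lesssim\sigma+\int_\sigma^{\lambda_1}\frac{\ell\sigma}\lambda\,d\lambda+\ell\sigma\lesssim\sigma\ell^2.\qquad\square$$

*Proof of Lemma 4.* Put $m:=\lceil\ell\rceil$. Split the observation into independent observations $y_0,\dots,y_m$ of $\Phi(\theta)$, with noise variance $4$ for $y_0$ and $4m$ for the others.

Let $r^2:=\varepsilon\sqrt n\ge1$. At most $n\varepsilon^2/r^2=r^2$ indices have $s_k\ge r$, and they include all $k\le K$. The remaining coordinates of $\theta-\theta_0$ have Euclidean norm at most $r$. So the projections under $P_r$ of a maximal $3r$-separated subset $\Theta_0\subset\Theta$ are $r$-separated. They lie in a ball of radius $\sqrt n/\rho$, whence $\log|\Theta_0|\lesssim r^2\ell$.

Let $C_0$ be the maximum likelihood estimator over $\Theta_0$ based on $y_0$, and let $\vartheta\in\Theta_0$ be nearest to $\theta$. By a union bound, with probability at least $1-1/n$,

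$$\|\Phi(C_0)-\Phi(\theta)\|^2\le\|\Phi(\vartheta)-\Phi(\theta)\|^2+c\,r\sqrt\ell\,\|\Phi(C_0)-\Phi(\vartheta)\|.$$

By (V1), $\theta$ then belongs to

$$\Theta':=\{\theta'\in\Theta:\|\theta'-C_0\|_F\le c_2r\sqrt\ell\}.$$

Since $\varepsilon\ell$ is small, $\Theta'$ has diameter at most $n^{1/4}$. By E$^+(\varepsilon)$, its differences satisfy $\|H\|_*\lesssim\sqrt\ell$.

Given $C_{i-1}\in\Theta'$, form the one-step estimator

$$Y_i:=C_{i-1}+\Gamma_{C_{i-1}}^{-1}D_{C_{i-1}}^*\{y_i-\Phi(C_{i-1})\}.$$

Let $C_i$ minimize $[Y_i-\cdot\,]$ over $\Theta'$ up to an error of $1$, as in Section 2.3. Put $u_i:=\|\theta-C_i\|_4^2$.

By (V2), $Y_i-\theta$ is the sum of a conditionally centered Gaussian term with covariance $\lesssim\ell$ and a remainder of Frobenius norm $\lesssim u_{i-1}+1$. Lemma 2 gives, with conditional probability at least $1-n^{-2}$,

$$[\theta-C_i]\lesssim\ell+u_{i-1},\qquad u_i\lesssim\varepsilon\sqrt\ell\,(\ell+u_{i-1}).$$

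As $\varepsilon\sqrt\ell$ is small, $u_i\le e^{-1}u_{i-1}+c\,\varepsilon\ell^{3/2}$. Since $u_0\le\sqrt n$, we get $u_m\lesssim n^{-1/2}+\varepsilon\ell^{3/2}\lesssim\varepsilon\ell^2$. Take $C':=C_m$. $\square$

*Proof of Lemma 5.* Put $c_k(u):=\sum_{a_1}\hat g_{(a_1,k)}e^{2\pi ia_1u}$. The $k$th block diagonal of $\theta(g)$ consists of the values $c_k(j/n)$ for $0\le j<n-|k|$.

(a) The matrices $\theta(e_a)$ and $\operatorname{Op}(e_a)$ have spectral norm at most $1$, and $\sum_a(1+|a|)^{-2s'}<\infty$. This gives the upper bounds.

For the lower bound, write $f-(\rho^*/2)I=g^2$, with $g$ admissible and bounded in $H^s$. Choose a fixed $k_0$ such that $\|\theta(g^2-(g^{[k_0]})^2)\|_{sp}\le\rho^*/8$ on the whole class. Let $\gamma_k$ be the functions $c_k$ belonging to $g^{[k_0]}$, and put

$$N:=(\gamma_{j-l}(j/n))_{0\le j<n,\ l\in\mathbb Z}.$$

The matrices $NN^*\succeq0$ and $\theta((g^{[k_0]})^2)$ have bounded bandwidth. Their entries differ by $O(1/n)$, because the $\gamma_k$ are uniformly Lipschitz. The claim follows.

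(b) The discrete Parseval identity gives

$$\sum_{j=0}^{n-1}\|c_k(j/n)\|_F^2=n\sum_{l\bmod n}\Big\|\sum_{a_1\equiv l}\hat g_{(a_1,k)}\Big\|_F^2.\tag{15}$$

Apply this to $g-g^{[m]}$ and use the Cauchy–Schwarz inequality. Within each residue class, the sum of $|a|^{-2s}$ over frequencies of degree above $m$ is $\lesssim m^{-2s}$. This proves the first claim.

If $g$ has degree at most $m$, then (15) equals $n\sum_{a_1}\|\hat g_{(a_1,k)}\|_F^2$. At most $m$ of its terms are missing from the $k$th diagonal, and each is at most $(2m+1)\sum_{a_1}\|\hat g_{(a_1,k)}\|_F^2$. Since $m(2m+1)\le n/2$, the second claim follows.

(c) Inside the band, $\operatorname{Op}(g)$ evaluates $c_k$ at $j/n$ rather than at $\min\{j,j'\}/n$. By (15), the squared error is at most

$$n\sum_a(2\pi a_1a_2/n)^2\|\hat g_a\|_F^2\lesssim\|g\|_{H^1}^2.$$

In the corners, $\operatorname{Op}(g)$ has $|k|$ additional blocks for each lag $k\ne0$. Since $\sum_{a_1}(a_1^2+k^2)^{-1}\lesssim1/|k|$, the Cauchy–Schwarz inequality gives

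$$\sum_k|k|\sup_u\|c_k(u)\|_F^2\lesssim\|g\|_{H^1}^2.$$

This proves the first bound. Finally, $\operatorname{Op}(e_{a+b})=e^{2\pi ia_2b_1/n}\operatorname{Op}(e_a)\operatorname{Op}(e_b)$, so that

$$\|\operatorname{Op}(g)\operatorname{Op}(h)-\operatorname{Op}(gh)\|_F\le\sum_a\|\hat g_a\|_F\,\sqrt n\,\frac{2\pi|a_2|}n\,\|h\|_{H^1}\lesssim\|g\|_{H^{s'}}\|h\|_{H^{s'}}.\qquad\square$$
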